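\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[title]{appendix}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{The best constant in the Kolmogorov--Rogozin inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Kolmogorov--Rogozin inequality bounds the concentration function of a sum $S$ of independent real random variables $X_i$. It says that $Q(S;\lambda)\le C\lambda/\sqrt{s}$ whenever $0<\lambda_i\le\lambda$, where $s=\sum_i\lambda_i^2(1-Q(X_i;\lambda_i))$ and $C$ is an absolute constant. Earlier sharp results require the scales $\lambda_i$ to be equal. We show that for arbitrary scales the best constant is $C=2/\sqrt\pi$. More precisely, we prove that $Q(S;\lambda)\le(\lambda+\max_i\lambda_i)/\sqrt{\pi s}$. The proof writes each law as a convex combination of pure laws, and then estimates the pure laws by Fourier analysis and chain decompositions.
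\end{abstract}

\section{Introduction}

The Kolmogorov--Rogozin inequality extends the Erd\H os--Littlewood--Offord theorem \cite{erdos} to arbitrary independent summands. It is stated in terms of L\'evy's \textit{concentration function}
\[Q(X;\lambda)=\sup_{x\in\R}\Pr(x\le X\le x+\lambda).\]
Let $X_1,\dots,X_n$ be independent real random variables with sum $S$, and let $0<\lambda_1,\dots,\lambda_n\le\lambda$. Sharpening a theorem of Kolmogorov \cite{kolm}, Rogozin \cite{rog} proved that for an absolute constant $C$,
\begin{equation}\label{kr}
Q(S;\lambda)\le\frac{C\lambda}{\sqrt s},\qquad\text{where}\quad s=\sum_{i=1}^n\lambda_i^2\bigl(1-Q(X_i;\lambda_i)\bigr).
\end{equation}
Esseen \cite{esseen} later found a proof by characteristic functions; see \cite[Section 2.4]{petrov} for a textbook account. Because each summand has its own scale $\lambda_i$, the quantity $s$ can play the role of a variance even when the summands have very different sizes. We consider the following problem.

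\begin{question}\label{ques}
What is the least constant $C$ for which (\ref{kr}) always holds?
\end{question}

Much is known when the scales coincide. For $\lambda_1=\dots=\lambda_n=\lambda$, Mattner and Roos \cite{mr1}, building on work of Kanter \cite{kanter} and Le Cam \cite{lecam}, proved a bound which gives (\ref{kr}) with $C=\sqrt{2/\pi}$; see also Bretagnolle \cite{bret}. Extending a theorem of Leader and Radcliffe \cite{lr}, Ju\v skevi\v cius \cite{jus} found the extremal laws (for half-open intervals) when the $\lambda_i$ are equal and $\lambda$ is an integer multiple of their common value. For concentration at a single point, Kurauskas \cite{kur} recently obtained an asymptotically optimal bound. Explicit constants have also been studied in Hilbert spaces \cite{anan}. To our knowledge, however, Question \ref{ques} has remained open. Our main result answers it.

\begin{thm}\label{mainthm}
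Let $X_1,\dots,X_n$ be independent real random variables with sum $S$. Suppose that $0<\lambda_i\le\ell\le\lambda$ for all $i$, and that the quantity $s$ in (\ref{kr}) is positive. Then
\begin{equation}\label{main}
Q(S;\lambda)\le\frac{\lambda+\ell}{\sqrt{\pi s}}.
\end{equation}
For each fixed integer value of $\lambda/\ell$, the ratio of the two sides can be arbitrarily close to $1$. In particular, the least constant in (\ref{kr}) is
\[C=\frac{2}{\sqrt\pi}=1.128\ldots.\]
\end{thm}

For symmetric summands, the same argument gives a bound in terms of the truncated variance. It says that $S$ is never more concentrated than the peak of the corresponding normal density predicts, once the interval has been lengthened by $\ell$.

\begin{thm}\label{symthm}
Let $X_1,\dots,X_n$ be independent symmetric random variables with sum $S$, let $0<\ell\le\lambda$, and suppose that $\sigma^2=\sum_i\E\min(X_i^2,\ell^2/4)$ is positive. Then
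\[Q(S;\lambda)\le\frac{\lambda+\ell}{\sqrt{2\pi}\,\sigma}.\]
This is also sharp for each integer value of $\lambda/\ell$.
\end{thm}

Neither of the two usual methods gives these bounds alone. The sharp results for equal scales rest on Sperner-type theorems. These count the steps along a chain without regard to their lengths, so they credit every summand with the smallest scale only. Esseen's method does handle unequal scales, but in its usual form it loses constant factors both in smoothing and in symmetrizing.

Our use of pure laws resembles the strategy that Singhal \cite{singhal} used for the Littlewood--Offord problem with biased coins. He expresses the relevant distributions as convex combinations of ``pure'' objects, each described by one increasing sequence of reals, and reserves Fourier analysis for the resulting explicit cases. Our pure objects are uniform laws on increasing sequences with prescribed minimum gap. This particular decomposition is due to Leader and Radcliffe \cite{lr} and Ju\v skevi\v cius \cite{jus}. We apply it to a convex functional, a weighted $L^p$ integral of the characteristic function of one summand. H\"older's inequality, used as in \cite{esseen,haagerup,ball}, then combines summands of different scales.

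The main difficulty is to choose a weight that loses nothing. It must be sharp for two-point laws with gap $\ell$, while giving the correct bound for every smaller or larger gap and for summands that are constant with high probability. We obtain such a weight by dominating the Fourier transform of Selberg's majorant by a combination of two positive definite kernels. Section \ref{pure} contains the decompositions and Section \ref{proof} proves both theorems. The construction of the weight is in Appendix \ref{app}.

\subsection*{Notation}
We write $\hat f(u)=\int f(x)e^{-2\pi ixu}\,dx$ and $\varphi_X(u)=\E e^{2\pi iuX}$. Integrals without limits are over $\R$. A \textit{mixture} of laws is an average of them with respect to a probability measure. For $d>0$ we put $\bar d=\min(d,1)$.

\section{Decomposing into pure laws}\label{pure}

Fix $\delta>0$. Call a law \textit{pure of size $k$ and scale $\delta$} if it is uniform on $k$ points $r_1<\dots<r_k$ with $r_{j+1}-r_j\ge\delta$ for all $j$. The first lemma is the representation from \cite{lr,jus}. We include a proof that applies directly to arbitrary laws.

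\begin{lem}\label{convex}
Suppose that $Q(X;\delta)\le\alpha$, where $\frac1{k+1}\le\alpha\le\frac1k$ and $k$ is a positive integer. Then the law of $X$ is a mixture of pure laws of scale $\delta$ and sizes $k$ and $k+1$, in which those of size $k+1$ have total weight $(k+1)(1-k\alpha)$.
\end{lem}

\begin{proof}
Let $h:(0,1)\to\R$ be the quantile function of $X$. It is nondecreasing and maps Lebesgue measure to the law of $X$. Suppose that $0<t<1-\alpha$ and that $h$ is continuous at $t+\alpha$. Then $h(t+\alpha)\ge h(t)+\delta$. Otherwise, for some $\varepsilon>0$, the function $h$ would map $[t,t+\alpha+\varepsilon]$ into $[h(t),h(t)+\delta]$, contradicting $Q(X;\delta)\le\alpha$.

For $0<t<\alpha$, consider the points $h(t+j\alpha)$ for the integers $j\ge0$ with $t+j\alpha<1$. Their number $k_t$ is $k+1$ if $t<1-k\alpha$, and is $k$ otherwise. Since $h$ has only countably many discontinuities, the uniform law $\nu_t$ on these points is pure of size $k_t$ and scale $\delta$ for almost every $t$. The law of $X$ is $\int_0^\alpha k_t\nu_t\,dt$, which is the required mixture.
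\end{proof}

We also need to decompose a sum of pure variables. Let $c_{k,m}$ be the largest point probability of a sum of $m$ independent variables uniform on $\{1,\dots,k\}$.

\begin{lem}\label{chains}
Let $Z$ be a sum of $m$ independent variables whose laws are pure of size $k$ and scale $\delta$. Let $G:\R\to[0,\infty)$ be even, and nonincreasing on $[0,\infty)$. Then
\[\E G(Z)\le c_{k,m}\sup_{y\in\R}\sum_{j\in\Z}G(y+j\delta).\]
\end{lem}

\begin{proof}
List the values of each summand in increasing order. This makes $Z$ a function of a uniformly random element of $\{1,\dots,k\}^m$. By the theorem of de Bruijn, van Ebbenhorst Tengbergen and Kruyswijk \cite{btk}, this set, with the product order, can be partitioned into as many chains as there are elements in its largest level. That number is $k^mc_{k,m}$. The values of $Z$ along one chain form a set $\Lambda$ with gaps at least $\delta$, so it suffices to bound $\sum_{x\in\Lambda}G(x)$ by the supremum above.

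Let $y$ be the least nonnegative element of $\Lambda\cup\{\delta\}$. The nonnegative elements of $\Lambda$, in increasing order, are at least $y,y+\delta,\dots$. The negative elements, in decreasing order, are at most $y-\delta,y-2\delta,\dots$. Since $y-\delta\le0\le y$, the monotonicity of $G$ gives $\sum_{x\in\Lambda}G(x)\le\sum_jG(y+j\delta)$.
\end{proof}

To apply this we use the theorem of Mattner and Roos \cite{mr2}, which gives
\begin{equation}\label{mrbound}
c_{k,m}<\sqrt{\frac{6}{\pi(k^2-1)m}}\qquad\text{for }k\in\{2,3,4\}\text{ and all }m\ge1.
\end{equation}

\section{Proof of Theorems \ref{mainthm} and \ref{symthm}}\label{proof}

Both statements are invariant under rescaling, so we assume from now on that $\ell=1$, and we fix $\lambda\ge1$. Put
\[w_0=\frac12+\frac4{\pi^2}=0.9052\ldots.\]
The following fact, proved in Appendix \ref{app}, lists the properties of our weight.

\begin{fact}\label{props}
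There is a continuous, even, integrable function $w\ge0$ whose Fourier transform $W=\hat w$ is nonnegative and supported in $[-1,1]$, and which has the following properties.
\begin{enumerate}
\item $Q(Y;\lambda)\le(\lambda+1)\int W(u)|\varphi_Y(u)|\,du$ for every real random variable $Y$.
\item $w(0)\le w_0$.
\item $\sum_{m\in\Z}w(md)\le1/\bar d$ for every $d>0$.
\item $W(u)\le e^{-2u^2}$ for all $u$.
\end{enumerate}
\end{fact}

We will bound $\int W|\varphi_X|^p$, first for pure laws and then in general.

\subsection{Pure laws of size $2$}

A pure law on two points at distance $d$ has $|\varphi(u)|=|\cos\pi du|$. We prove an estimate for the larger function $e^{-(1-|\cos\pi du|)}$, which will allow us to mix in point masses later.

\begin{lem}\label{two}
For all $d>0$ and $\mu\ge2$,
\[\int W(u)\,e^{-\mu(1-|\cos\pi du|)}\,du\le\frac1{\bar d}\sqrt{\frac2{\pi\mu}}.\]
\end{lem}

\begin{proof}
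Let $g(\theta)=e^{-\mu(1-|\cos\pi\theta|)}$. This function is even, Lipschitz and $1$-periodic, so it has an absolutely convergent Fourier series $\sum_m g_me^{2\pi im\theta}$ with real coefficients. It decreases on $[0,\frac12]$. Hence on $[-\frac12,\frac12]$ it is a mixture of indicators of intervals $[-a,a]$ with $0\le a\le\frac12$. The zeroth Fourier coefficient of such an indicator is $2a$, and the others satisfy
\[\left|\frac{\sin2\pi ma}{\pi m}\right|\le\frac{\sin2\pi a}{\pi}\le2a.\]
Therefore $|g_m|\le g_1\le g_0$ for $m\ne0$. Using Fourier inversion, the nonnegativity of $w$, and Properties 2 and 3, we get
\begin{align}
\int W(u)g(du)\,du=\sum_m g_mw(md)
&\le w(0)(g_0-g_1)+g_1\sum_m w(md)\nonumber\\
&\le\frac{w_0(g_0-g_1)+g_1}{\bar d}
=\frac1{\bar d}\int_{-1/2}^{1/2}(1-c\sin^2\pi\theta)\,g(\theta)\,d\theta,\label{period}
\end{align}
where $c=2(1-w_0)=1-8/\pi^2$.

We claim that the last integral does not decrease when $1-c\sin^2\pi\theta$ is replaced by $\cos(\pi\theta/2)$. With $z=\cos(\pi\theta/2)$, the difference of these two functions is
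\[\Delta(\theta)=1-c\sin^2\pi\theta-\cos(\pi\theta/2)=(1-z)\bigl(1-4cz^2(1+z)\bigr).\]
The second factor increases with $\theta\in[0,\frac12]$, from $1-8c<0$ to $1-(2+\sqrt2)c>0$. So there is $\theta_0$ such that $\Delta\le0$ on $[0,\theta_0]$ and $\Delta\ge0$ on $[\theta_0,\frac12]$.

Since $\mu\ge2$, the function $e^{\mu y}/(1+2y)$ is nondecreasing for $y\ge0$. Thus $\rho(\theta)=g(\theta)/(1+2\cos\pi\theta)$ is nonincreasing on $[0,\frac12]$, and so $\Delta\rho\le\Delta\rho(\theta_0)$ throughout $[-\frac12,\frac12]$. It follows that
\begin{align*}
\frac1{\rho(\theta_0)}\int_{-1/2}^{1/2}\Delta(\theta)g(\theta)\,d\theta
&\le\int_{-1/2}^{1/2}\Delta(\theta)(1+2\cos\pi\theta)\,d\theta\\
&=\left(1+\frac4\pi\right)-c\left(\frac12+\frac4{3\pi}\right)-\frac{14\sqrt2}{3\pi}\\
&<2.274-0.175-2.100<0,
\end{align*}
which proves the claim. Finally, substitute $y=\frac2\pi\sin(\pi\theta/2)$, so that $1-\cos\pi\theta=\pi^2y^2/2$. This gives
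\[\int_{-1/2}^{1/2}\cos(\pi\theta/2)\,g(\theta)\,d\theta\le\int e^{-\mu\pi^2y^2/2}\,dy=\sqrt{\frac2{\pi\mu}}.\]
Together with (\ref{period}), this proves the lemma.
\end{proof}

\subsection{Pure laws of sizes $3$ and $4$}

Larger pure laws have several independent gaps, which makes their characteristic functions harder to estimate pointwise. We use Lemma \ref{chains} to treat all choices of gaps together.

\begin{lem}\label{threefour}
Let the law of $X$ be pure of size $k\in\{3,4\}$ and scale $\delta\le1$, and let $p\ge2$ be real. Then
\[\int W|\varphi_X|^p\le\frac1{\sqrt{\gamma_k\pi p\delta^2}},\qquad\text{where }\gamma_3=\frac34\text{ and }\gamma_4=1.\]
\end{lem}

\begin{proof}
Write $I(p)$ for the integral. Let $G(x)=\sqrt{\pi/2}\,e^{-\pi^2x^2/2}$, so that $\hat G(u)=e^{-2u^2}$. By Poisson summation, for every $y$,
\[\sum_{j\in\Z}G(y+j\delta)\le\frac1\delta\sum_{j\in\Z}e^{-2j^2/\delta^2}\le\frac1\delta\sum_{j\in\Z}e^{-2j^2}<\frac{1.272}\delta.\]
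For a positive even integer $m$, the function $|\varphi_X|^m$ is the characteristic function of a sum $Z$ of $m/2$ copies of $X$ and $m/2$ copies of $-X$, all independent. By Property 4, Lemma \ref{chains} and (\ref{mrbound}),
\[I(m)\le\int\hat G\,\varphi_Z=\E G(Z)\le\frac{1.272}\delta\sqrt{\frac6{\pi(k^2-1)m}}.\]

Now write $p=m+2\tau$, with $m\ge2$ even and $0\le\tau\le1$. H\"older's inequality gives $I(p)\le I(m)^{1-\tau}I(m+2)^\tau$. The function $(1+\tau r)/(1+r)^\tau$ is nondecreasing in $r\ge0$. Comparing its values at $r=2/m$ and $r=1$, we obtain
\[\frac{p}{m^{1-\tau}(m+2)^\tau}\le\frac{1+\tau}{2^\tau}\le\frac2{e\ln2}<1.062.\]
Hence
\[\pi p\delta^2I(p)^2\le\frac{1.272^2\cdot1.062\cdot6}{k^2-1}<\frac{10.4}{k^2-1}.\]
This is less than $\frac43$ for $k=3$, and less than $1$ for $k=4$.
\end{proof}

\subsection{Arbitrary laws}

We now pass from pure laws to all laws by convexity.

\begin{prop}\label{one}
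Let $X$ be a real random variable, let $0<\delta\le1$ and $p\ge2$, and put $\alpha=Q(X;\delta)$. If $p\delta^2(1-\alpha)\ge1$, then
\[\int W|\varphi_X|^p\le\frac1{\sqrt{\pi p\delta^2(1-\alpha)}}.\]
\end{prop}

\begin{proof}
We distinguish three ranges of $\alpha$.

\textbf{Case 1:} $\alpha\ge\frac12$. By Lemma \ref{convex}, the law of $X$ is a mixture of point masses and pure laws of size $2$, the latter having total weight $q=2(1-\alpha)$. Let $D\ge\delta$ be the gap of a random pure law from this second part of the mixture. Then
\[|\varphi_X(u)|\le1-q\,\E(1-|\cos\pi Du|)\le e^{-q\,\E(1-|\cos\pi Du|)}.\]
By Jensen's inequality, $|\varphi_X(u)|^p\le\E e^{-pq(1-|\cos\pi Du|)}$. Our hypothesis gives $pq\ge2$, and we have $\bar D\ge\delta$. So Lemma \ref{two} bounds the integral by $\delta^{-1}\sqrt{2/(\pi pq)}$, which is the required quantity.

\textbf{Case 2:} $\frac13\le\alpha<\frac12$. Now Lemma \ref{convex} gives a mixture of pure laws of sizes $2$ and $3$, the latter having weight $q=3(1-2\alpha)$. By Jensen's inequality, $|\varphi_X|^p$ is at most the average of $|\varphi|^p$ over the mixture. For size $2$ we use $|\cos x|\le e^{-(1-|\cos x|)}$ and Lemma \ref{two} with $\mu=p$. For size $3$ we use Lemma \ref{threefour}. Since $\sqrt{4/3}\le\frac56\sqrt2$, we find that
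\[\sqrt{\pi p\delta^2}\int W|\varphi_X|^p\le(1-q)\sqrt2+q\sqrt{\frac43}\le\sqrt2\left(1-\frac q6\right)\le\sqrt{\frac2{1+q/3}}=\frac1{\sqrt{1-\alpha}}.\]

\textbf{Case 3:} $\alpha<\frac13$. Let $k=3$ if $\alpha\ge\frac14$, and let $k=4$ otherwise. Then $Q(X;\delta)\le1/k$ and $\gamma_k\ge1-\alpha$. Lemma \ref{convex}, applied with $1/k$ in place of $\alpha$, writes the law of $X$ as a mixture of pure laws of size $k$ only. The result follows from Jensen's inequality and Lemma \ref{threefour}.
\end{proof}

\subsection{Combining the summands}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Put $\alpha_i=Q(X_i;\lambda_i)$ and $s_i=\lambda_i^2(1-\alpha_i)$. We may assume that $s\ge1$, since otherwise the right side of (\ref{main}) exceeds $2/\sqrt\pi>1$.

Suppose first that $s_i>s/2$ for some $i$. Condition on the other summands, and cover an interval of length $\lambda$ by $\lceil\lambda/\lambda_i\rceil$ intervals of length $\lambda_i$. This gives
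\[Q(S;\lambda)\le Q(X_i;\lambda)\le(\lambda+1)\frac{\alpha_i}{\lambda_i}.\]
Now (\ref{main}) follows, because $\pi s\alpha_i^2/\lambda_i^2\le2\pi\alpha_i^2(1-\alpha_i)\le8\pi/27<1$.

Otherwise, set $p_i=s/s_i$ for each $i$ with $s_i>0$. Then $p_i\ge2$, $\sum1/p_i=1$, and $p_i\lambda_i^2(1-\alpha_i)=s\ge1$. For the remaining indices we use $|\varphi_{X_i}|\le1$. By Property 1, H\"older's inequality for the measure $W(u)\,du$, and Proposition \ref{one},
\[\frac{Q(S;\lambda)}{\lambda+1}\le\int W\prod_{i:\,s_i>0}|\varphi_{X_i}|\le\prod_{i:\,s_i>0}\left(\int W|\varphi_{X_i}|^{p_i}\right)^{1/p_i}\le\frac1{\sqrt{\pi s}}.\]

For sharpness, let $\lambda$ be a positive integer. Take the $X_i$ uniform on $\{0,1\}$, and let $\lambda_i=1-1/n$. Then $\alpha_i=\frac12$, so $s\sim n/2$ as $n\to\infty$. A closed interval of length $\lambda$ can contain $\lambda+1$ central values of $S$. By Stirling's formula,
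\[Q(S;\lambda)\sim(\lambda+1)\sqrt{\frac2{\pi n}}\sim\frac{\lambda+1}{\sqrt{\pi s}}.\]
The case $\lambda=\ell$ of the inequality and of this example shows that the least constant in (\ref{kr}) is $2/\sqrt\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symthm}]
Let $D_i=2|X_i|$ and $M=4\sigma^2=\sum_i\E\min(D_i,1)^2$. We must show that $Q(S;\lambda)\le(\lambda+1)\sqrt{2/(\pi M)}$. This is trivial for $M<2$, so assume that $M\ge2$. Define a positive random variable $D$ by
\[\Pr(D\in A)=\frac1M\sum_i\E\bigl[\min(D_i,1)^2\,\mathbf 1_{D_i\in A}\bigr].\]
By symmetry, $\varphi_{X_i}(u)=\E\cos\pi D_iu$. Hence
\[|\varphi_S(u)|\le\exp\Bigl(-\sum_i\E(1-|\cos\pi D_iu|)\Bigr)=\exp\Bigl(-\E\frac M{\bar D^2}(1-|\cos\pi Du|)\Bigr).\]
Move the expectation outside the exponential by Jensen's inequality. For each value of $D$, apply Lemma \ref{two} with $\mu=M/\bar D^2\ge2$. We obtain $\int W|\varphi_S|\le\sqrt{2/(\pi M)}$, and Property 1 completes the proof of the bound. Sharpness follows as before, with $X_i$ uniform on $\{-\frac12,\frac12\}$.
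\end{proof}

\section{Concluding remarks}\label{concl}

Theorem \ref{mainthm} also describes how the constant in (\ref{kr}) improves when the scales are small compared with $\lambda$. The table collects its consequences.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|}
\hline
Condition on the scales & Best constant in (\ref{kr})\\
\hline\hline
$\lambda_i\le\lambda$ & $2/\sqrt\pi$\\
\hline
$\lambda_i\le\lambda/r$, with $r$ a positive integer & $(1+1/r)/\sqrt\pi$\\
\hline
$\lambda_i\le\lambda/r$, with $r\ge1$ real & between $(1+1/\lceil r\rceil)/\sqrt\pi$ and $(1+1/r)/\sqrt\pi$\\
\hline
\end{tabular}
\end{center}

We do not know the exact value in the last row when $r$ is not an integer.

When the individual concentrations are small, (\ref{kr}) can be improved in another way. A theorem of Miroshnikov and Rogozin \cite{mir} implies that for an absolute constant $C'$,
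\[Q(S;\lambda)\le C'\lambda\left(\sum_{i=1}^n\lambda_i^2\,\frac{1-Q(X_i;\lambda_i)}{Q(X_i;\lambda_i)^2}\right)^{-1/2}.\]
Take two summands uniform on $\{1,\dots,k\}$ and $\lambda=1$. Letting $\lambda_1,\lambda_2$ increase to $1$ and $k\to\infty$ shows that $C'\ge2\sqrt2$. This example is the discrete form of the extremal case in Ball's cube slicing theorem \cite{ball}.

\begin{question}
Does the last inequality always hold with $C'=2\sqrt2$?
\end{question}

Our method would require sharp estimates for large pure laws with exponents $p$ slightly above $2$. The interpolation in Lemma \ref{threefour} does not provide these.

\begin{appendices}
\section{Constructing the weight $W$}\label{app}

Here we prove Fact \ref{props}. Recall that $\lambda\ge1$. We use Fej\'er's kernel and Bohman's kernel \cite{bohman},
\[t(x)=\frac{\sin^2\pi x}{\pi^2x^2},\qquad v(x)=\frac{8\cos^2\pi x}{\pi^2(1-4x^2)^2}.\]
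Their Fourier transforms $T$ and $V$ are even, vanish outside $[-1,1]$, and are given on $[0,1]$ by
\[T(u)=1-u,\qquad V(u)=(1-u)\cos\pi u+\frac{\sin\pi u}\pi.\]
Indeed, $V$ is the convolution of $\sqrt2\cos(\pi u)\mathbf 1_{|u|\le1/2}$ with itself, which also shows that $V\ge0$. Define
\[w=\frac{t+\lambda v}{1+\lambda},\qquad W=\frac{T+\lambda V}{1+\lambda}.\]
The coefficient of $t$ is at most $\frac12$. Since $t(0)=1$ and $v(0)=8/\pi^2<1$, Property 2 holds.

\medskip
\textbf{Property 1.} We use Selberg's majorant; closely related smoothing inequalities were introduced in probability by Prawitz \cite{prawitz}. The result we need is the following \cite[Lemma 5 and Theorem 6]{vaaler}. There is an odd entire function $H$ with $|H(x)-\operatorname{sgn}x|\le t(x)$ on $\R$, such that $J=H'/2$ is integrable, $\hat J$ vanishes for $|u|\ge1$, and
\[\hat J(u)=\pi u(1-|u|)\cot\pi u+|u|\qquad\text{for }0<|u|<1.\]
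Let $\chi$ be the indicator of $[-\lambda/2,\lambda/2]$. Then $(J*\chi)(x)=\frac12H(x+\lambda/2)-\frac12H(x-\lambda/2)$. It follows that the continuous integrable function
\[F(x)=(J*\chi)(x)+\tfrac12t(x+\lambda/2)+\tfrac12t(x-\lambda/2)\]
satisfies $F\ge\chi$, where at the two endpoints we use continuity. Its Fourier transform is even and supported in $[-1,1]$, and for $0<u<1$,
\[\hat F(u)=a(u)\sin\pi\lambda u+T(u)\cos\pi\lambda u,\qquad a(u)=(1-u)\cot\pi u+\frac1\pi=\frac{V(u)}{\sin\pi u}\ge0.\]
By Fourier inversion, $\E F(Y-x)\le\int|\hat F||\varphi_Y|$ for every $x$. It therefore suffices to prove that
\begin{equation}\label{dominate}
|\hat F|\le T+\lambda V.
\end{equation}

For $0\le y\le\pi/2$ we have $|\sin\lambda y|\le\lambda\sin y$. This follows from concavity if $\lambda y\le\pi/2$, and from $\lambda\sin y\ge2\lambda y/\pi\ge1$ otherwise. Taking $y=\pi u$ gives (\ref{dominate}) for $0<u\le\frac12$.

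For $\frac12<u<1$, put $z=1-u$ and $y=\pi z<\pi/2$. Then
\[\pi a(u)=1-y\cot y\le1-\cos y\le\sin^2y\le y\sin y,\]
so $a(u)\le z\sin\pi u$. By the Cauchy--Schwarz inequality,
\[|\hat F(u)|\le\sqrt{z^2+a(u)^2}\le z+\frac{a(u)^2}{2z}\le z+a(u)\sin\pi u=T(u)+V(u).\]
This proves (\ref{dominate}).

\medskip
\textbf{Property 3.} We first bound $V$ on $[\frac12,1]$. With $z$ and $y$ as above, we have $\pi V(u)=\sin y-y\cos y\le y^3/3$, since the derivative of $\sin y-y\cos y$ is $y\sin y\le y^2$. As $uz\le\frac14$ and $\pi^2<12$, it follows that
\begin{equation}\label{vtail}
V(u)\le\frac{\pi^2z^3}3\le\frac{z^2}u\le z=T(u)\qquad\text{for }\tfrac12\le u\le1.
\end{equation}

Since $w(x)=O(x^{-2})$ and $W$ has compact support, Poisson summation applies and gives
\[\sum_{m\in\Z}w(md)=\frac1d\sum_{j\in\Z}W(j/d).\]
If $d\le1$, the right side equals $W(0)/d=1/d$. If $1<d<2$, it equals $(1+2W(u))/d$, where $u=1/d$. By (\ref{vtail}) and $\lambda\ge1$,
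\[2W(u)\le T(u)+V(u)\le z+\frac{z^2}u=\frac zu=d-1,\]
so the sum is at most $1$. Finally, for $|x|\ge2$ both $t(x)$ and $v(x)$ are at most $1/(\pi x)^2$. Thus for $d\ge2$,
\[\sum_{m\in\Z}w(md)\le w_0+\frac2{\pi^2d^2}\sum_{m\ge1}\frac1{m^2}\le w_0+\frac1{12}<1.\]

\medskip
\textbf{Property 4.} On $[0,1)$, the function $-\ln(1-u)-2u^2$ starts at $0$ and has derivative $(1-2u)^2/(1-u)\ge0$. Hence $T(u)\le e^{-2u^2}$. By (\ref{vtail}), the same bound holds for $V$ on $[\frac12,1]$. On $[0,\frac12]$ we have $V'(u)=-\pi(1-u)\sin\pi u\le-2\pi u(1-u)$, and so
\[V(u)\le1-\pi u^2\left(1-\frac{2u}3\right)\le1-\frac{2\pi}3u^2\le e^{-2u^2}.\]
Since $W$ is a convex combination of $T$ and $V$, Property 4 follows. This finishes the proof of Fact \ref{props}.
\end{appendices}

\end{document}
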